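\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{mathptmx}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Sp}{\mathsf{Sp}}
\DeclareMathOperator{\Zg}{\mathsf{Zg}}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ab}{Ab}
\newcommand{\cc}{\mathcal}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ac}{{}_{\cc A}\cc C}
\newcommand{\azg}{{}_{\cc A}\!\Zg}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
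\theoremstyle{definition}
\newtheorem{defs}[lem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary approach to the Ziegler spectrum of enriched ringoids and schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Garkusha's theorem on the Ziegler spectrum of a scheme. The theorem provides a recollement for generalised quasi-coherent sheaves, a duality on the open sets of the quasi-compact Ziegler spectrum and, for coherent schemes, a closed embedding of the injective spectrum. The underlying results on enriched ringoids are obtained under their original hypotheses. Neither derived categories nor the Herzog--Krause theory of spectra are used.
\end{abstract}

\maketitle
\thispagestyle{empty}\pagestyle{plain}

\section{Introduction}

Ziegler~\cite{Z} showed that the indecomposable pure-injective modules over a ring are the points of a topological space with a basis of quasi-compact open sets. Herzog~\cite{H} and Krause~\cite{Kr} later attached such a space to every locally coherent Grothendieck category, using localization theory. The book~\cite{P} covers both points of view.

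Let $\cc V$ be a closed symmetric monoidal Grothendieck category with dualizable generators and finitely presented unit. Building on~\cite{AG,GJ}, Garkusha~\cite{G} constructed a Ziegler spectrum $\azg$ for every small $\cc V$-category $\cc A$. For $\cc V=\Qcoh(X)$ this gives the Ziegler spectrum $\Zg_X$ of a ``nice'' scheme $X$. His main theorem~\cite[Theorem~10.7]{G} has three parts. Quasi-coherent sheaves and generalised quasi-coherent sheaves fit into a recollement; the space $\Zg_X$ is quasi-compact, and Auslander--Gruson--Jensen duality acts on its open sets; and if $X$ is coherent, then its injective spectrum is a closed subspace of $\Zg_X$.

We reprove this result as Theorem~\ref{main}, together with its counterparts for enriched ringoids, including the enriched Ziegler theorem~\cite[Theorem~7.7]{G}. The statements are Garkusha's. The argument is simplified in three places.

The first is the construction of the topologies. In~\cite{G} the Ziegler spectrum is treated through Herzog's classification of open sets and his description of Serre subcategories by filtrations. The injective spectrum is treated separately, through the theory of finite localizations in~\cite{G2}. After the preliminaries in Sections~\ref{groth} and~\ref{modules}, we obtain both in Section~\ref{inj} from one application of Zorn's lemma to the subobjects of a coherent module.

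The second is the exactness property behind the duality. Enriched representable functors need not be projective, and~\cite[Theorem~6.2]{G} gets around this with adapted resolutions and derived categories. In Section~\ref{gen} we use a single pushout square instead.

The third is the closed embedding, which in~\cite{G} depends on~\cite[Theorems~5.14 and~7.4]{G1} and~\cite[Proposition~12]{G2}. In Section~\ref{zg} the two topologies are compared directly: restriction to $\cc A$ maps coherent functors onto coherent modules, and an adjunction then matches the basic open sets. Sections~\ref{dual} and~\ref{scheme} deal with the duality and with schemes.

The general theory that we assume is the enriched Yoneda lemma, enriched Kan extensions, and the textbook facts listed in Section~\ref{groth}. No result of~\cite{G}, and no theorem on Ziegler spectra, is used. Several steps are versions of known arguments and are credited where they occur. In particular, the use of Zorn's lemma is a categorical form of Ziegler's construction of indecomposable pp-types~\cite[\S4]{Z}.

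\section{Grothendieck categories}\label{groth}

We recall some terminology and elementary facts; see~\cite{Gab,St} and~\cite[\S1]{H}. Let $\cc M$ be a Grothendieck category with a set of finitely presented generators. Each object is the directed sum of its finitely generated subobjects. An object $C$ is finitely presented if and only if $\Hom(C,-)$ preserves direct limits, if and only if $C$ is the cokernel of a map between finite sums of the generators. It is \emph{coherent} if, in addition, its finitely generated subobjects are finitely presented.

The category $\cc M$ is \emph{locally coherent} if it has coherent generators. All finitely presented objects are then coherent, and they form a subcategory $\coh\cc M$ closed under kernels, cokernels, extensions and finitely generated subobjects.

A nonzero object is \emph{uniform} if any two of its nonzero subobjects have nonzero intersection. Indecomposable injectives are uniform, and the injective envelope of a uniform object is indecomposable.

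Let $\cc T\subseteq\cc M$ be \emph{localizing}, that is, a Serre subcategory closed under direct sums. We write $t_{\cc T}Y$ for the largest subobject of $Y$ in $\cc T$, and call $Y$ \emph{torsionfree} if $t_{\cc T}Y=0$. An object $Y$ is \emph{closed} if $\Hom(\cc T,Y)=\Ext^1(\cc T,Y)=0$ or, equivalently, if $\Hom(-,Y)$ inverts all maps with kernel and cokernel in $\cc T$. The closed objects form the quotient category $\cc M/\cc T$. Every $Y$ has an essentially unique map $Y\to Y_{\cc T}$ to a closed object with kernel and cokernel in $\cc T$. The functor $(-)_{\cc T}:\cc M\to\cc M/\cc T$ is exact and has kernel $\cc T$.

One says that $\cc T$ is \emph{of finite type} if the inclusion $\cc M/\cc T\to\cc M$ preserves directed sums. This means that a directed sum of closed subobjects of a closed object is closed. The following criterion is known (cf.~\cite[5.8]{G1}).

\begin{lem}\label{ft}
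A localizing subcategory $\cc T$ is of finite type if and only if each finitely generated object in $\cc T$ is a quotient of a finitely presented object of $\cc M$ lying in $\cc T$.
\end{lem}

\begin{proof}
By the long exact $\Ext$-sequence, a subobject $W$ of a closed object $Y$ is closed exactly when $Y/W$ is torsionfree.

Suppose that $\cc T$ is of finite type. Let $C/U\in\cc T$ with $C$ finitely presented, and write $U$ as a directed sum of finitely generated subobjects $U_i$. The quotient of $C_{\cc T}$ by $\sum(U_i)_{\cc T}$ is torsionfree and lies in $\cc T$, so it is zero. Hence some $(U_i)_{\cc T}$ contains the image of $C$, and it equals $C_{\cc T}$ for the same reason. Thus the finitely presented object $C/U_i$ lies in $\cc T$, and it maps onto $C/U$.

Conversely, the condition implies that an object is torsionfree as soon as it receives no nonzero map from a finitely presented object lying in $\cc T$. Direct limits of torsionfree objects are therefore torsionfree. Apply this to $Y/\sum W_i=\varinjlim Y/W_i$, where the $W_i$ form a directed family of closed subobjects of a closed object $Y$.
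\end{proof}

\section{Modules over an enriched ringoid}\label{modules}

\emph{In the rest of the paper $(\cc V,\otimes,e)$ is a closed symmetric monoidal Grothendieck category which is generated by dualizable objects and whose unit $e$ is finitely presented.}

We write $[-,-]$ for Hom-objects in $\cc V$-categories. The letter $g$ always stands for a dualizable object, and $g^\vee=[g,e]$ for its dual. The dualizable objects include $e$ and are closed under duals and tensor products. The functor $g\otimes-\cong[g^\vee,-]$ is both a left and a right adjoint, hence exact. Each $g$ is finitely presented, since $\Hom(g,-)\cong\Hom(e,g^\vee\otimes-)$.

An \emph{enriched ringoid} is a skeletally small $\cc V$-category $\cc A$. Its left and right \emph{modules} form the $\cc V$-categories $\cc A\Mod=[\cc A,\cc V]$ and $\Mod\cc A=[\cc A^{\op},\cc V]$. The finitely presented ones form full $\cc V$-subcategories $\cc A\modd$ and $\modd\cc A$. Limits, colimits and tensors $v\otimes Y$ with $v\in\cc V$ are computed pointwise. By~\cite[\S\S2.4, 3.7]{K} there are natural isomorphisms
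\begin{equation}\label{basic}
\begin{gathered}
{[\cc A(a,-),Y]}\cong Y(a),\qquad [v\otimes Y,Z]\cong[v,[Y,Z]],\\
\Hom(v\otimes Y,Z)\cong\Hom_{\cc V}(v,[Y,Z]).
\end{gathered}
\end{equation}
The last one shows that $[-,Z]$ takes colimits to limits.

\begin{lem}[cf.~\cite{AG,G}]\label{mod}
Let $\cc A$ be an enriched ringoid.
\begin{enumerate}
\item $\cc A\Mod$ is a Grothendieck category with finitely presented generators $g\otimes\cc A(a,-)$. If $v\in\cc V$ and $Y\in\cc A\Mod$ are finitely presented, so is $v\otimes Y$.
\item $[Y,Z]\ne0$ if and only if $\Hom(g\otimes Y,Z)\ne0$ for some $g$.
\item For an injective module $E$ the functor $[-,E]$ is exact.
\end{enumerate}
\end{lem}

\begin{proof}
(1). Exactness of direct limits is inherited from $\cc V$. The assertion on generators follows from $\Hom(g\otimes\cc A(a,-),Y)\cong\Hom_{\cc V}(g,Y(a))$. By right exactness of $\otimes$, the last assertion reduces to the case $v=g'$, $Y=g\otimes\cc A(a,-)$, where $v\otimes Y$ is again one of the generators.

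(2). Use~\eqref{basic} and the fact that the objects $g$ generate $\cc V$.

(3). If $U\to Y$ is monic, so is $g\otimes U\to g\otimes Y$. By~\eqref{basic}, every map $g\to[U,E]$ then lifts to $[Y,E]$. Hence $[Y,E]\to[U,E]$ is epic.
\end{proof}

\section{The injective spectrum of a coherent enriched ringoid}\label{inj}

In this section $\cc B$ is a \emph{left coherent} enriched ringoid, meaning that $\cc B\Mod$ is locally coherent. A Serre subcategory of $\cc B\modd$ is \emph{enriched} if it is stable under tensors with finitely presented objects of $\cc V$. A localizing subcategory of $\cc B\Mod$ is \emph{enriched} if it is stable under tensors with all objects of $\cc V$.

Let $\Sp\cc B$ be the set of isomorphism classes of indecomposable injective left $\cc B$-modules. For a coherent module $C$ and a class $\cc X$ of coherent modules, put
$$O(C)=\{E\in\Sp\cc B\mid[C,E]\ne0\},\qquad O(\cc X)=\bigcup_{C\in\cc X}O(C).$$
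If $\cc S$ is an enriched Serre subcategory, Lemma~\ref{mod}(2) gives
\begin{equation}\label{plain}
O(\cc S)=\{E\in\Sp\cc B\mid\Hom(C,E)\ne0\text{ for some }C\in\cc S\}.
\end{equation}

We begin with a familiar consequence of uniformity (cf.~\cite[\S3]{H}).

\begin{lem}\label{common}
Let $E\in\Sp\cc B$, and let $\phi:C\to E$ and $\phi':C'\to E$ be nonzero maps from coherent modules. There are coherent subobjects $K\subseteq L\subseteq C$ such that $\phi(K)=0$, $\phi(L)\ne0$, and $L/K$ is a quotient of a coherent subobject of $C'$.
\end{lem}

\begin{proof}
The pullback $C\times_EC'\subseteq C\oplus C'$ maps onto $\im\phi\cap\im\phi'\ne0$. So it has a finitely generated, hence coherent, subobject $P$ with nonzero image in $E$. Let $p:P\to C$ and $p':P\to C'$ be the projections, and put $L=p(P)$ and $K=p(\Ker p')$. Then $\phi(L)\neq0$, while $\phi(K)=0$ because $\phi p=\phi'p'$. Finally, $L/K$ is a quotient of $P/\Ker p'\cong p'(P)$.
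\end{proof}

Given an enriched Serre subcategory $\cc S$, call a subobject of a coherent module $C$ \emph{dense} if it contains a coherent subobject $B$ with $C/B\in\cc S$. The next lemma supplies all the points that we need.

\begin{lem}[after Ziegler~\cite{Z}]\label{zorn}
If $U_0\subseteq C$ is not dense, then $\Hom(C/U_0,E)\ne0$ for some $E\in\Sp\cc B\setminus O(\cc S)$.
\end{lem}

\begin{proof}
Coherent objects are finitely generated, so the union of a chain of non-dense subobjects is not dense. Choose a maximal non-dense $U\supseteq U_0$. Then $U\ne C$, and all subobjects properly containing $U$ are dense. The intersection of two dense subobjects is dense, because $C/(B\cap B')$ embeds in $C/B\oplus C/B'$. Therefore $C/U$ is uniform, and its injective envelope $E$ is indecomposable.

Suppose that $E\in O(\cc S)$. By~\eqref{plain} and Lemma~\ref{common}, applied to $C\to C/U\subseteq E$, there are coherent $K\subseteq L\subseteq C$ with $K\subseteq U$, $L\not\subseteq U$ and $L/K\in\cc S$. Now $U+L$ is dense, so $U'+L$ is dense for some coherent $U'$ with $K\subseteq U'\subseteq U$. In the exact sequence of coherent modules
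$$L/K\to C/U'\to C/(U'+L)$$
both outer terms lie in $\cc S$. Hence $C/U'\in\cc S$ and $U$ is dense, a contradiction.
\end{proof}

\begin{thm}\label{top}
Let $\cc B$ be a left coherent enriched ringoid.
\begin{enumerate}
\item The sets $O(\cc S)$, with $\cc S\subseteq\cc B\modd$ an enriched Serre subcategory, are the open sets of a topology on $\Sp\cc B$. The map $\cc S\mapsto O(\cc S)$ is an order isomorphism onto the lattice of open sets.
\item The sets $O(C)$, with $C$ coherent, form a basis and are exactly the quasi-compact open sets. The set $O(C)$ is empty only for $C=0$.
\item The open sets are exactly the sets $\{E\mid t_{\cc T}E\ne0\}$, with $\cc T\subseteq\cc B\Mod$ an enriched localizing subcategory of finite type.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\langle\cc X\rangle$ for the enriched Serre subcategory generated by $\cc X$. The class
$$\cc T_{\cc X}=\{Y\in\cc B\Mod\mid[Y,E]=0\text{ for all }E\in\Sp\cc B\setminus O(\cc X)\}$$
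is an enriched localizing subcategory by Lemma~\ref{mod}(3) and~\eqref{basic}. It contains $\cc X$, hence $\langle\cc X\rangle$, and so $O(\cc X)=O(\langle\cc X\rangle)$. Together with the case $U_0=0$ of Lemma~\ref{zorn}, this gives
\begin{equation}\label{null}
O(C)\subseteq O(\cc X)\iff C\in\langle\cc X\rangle.
\end{equation}

(1). We have $O(0)=\emptyset$, $O(\cc B\modd)=\Sp\cc B$ and $\bigcup O(\cc S_i)=O(\langle\bigcup\cc S_i\rangle)$. If $E\in O(\cc S)\cap O(\cc S')$, then \eqref{plain} and Lemma~\ref{common} give an object $L/K\in\cc S\cap\cc S'$ with a nonzero map to $E$. Thus $O(\cc S)\cap O(\cc S')=O(\cc S\cap\cc S')$. The order isomorphism follows from~\eqref{null}.

(2). The $O(C)$ form a basis by definition. They are quasi-compact by~\eqref{null}, since $\langle\cc X\rangle$ is the directed union of the $\langle\cc X_0\rangle$ with $\cc X_0\subseteq\cc X$ finite. A quasi-compact open set is a finite union $\bigcup O(C_i)=O(\bigoplus C_i)$. For the last claim take $\cc X=\{0\}$ in~\eqref{null}.

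(3). Let $\cc T$ be enriched of finite type. Then $\cc T\cap\cc B\modd$ is an enriched Serre subcategory, and Lemma~\ref{ft} and~\eqref{plain} give
$$\{E\mid t_{\cc T}E\ne0\}=O(\cc T\cap\cc B\modd).$$
Conversely, an enriched Serre subcategory $\cc S$ equals $\cc T_{\cc S}\cap\cc B\modd$ by~\eqref{null}. If $C/U\in\cc T_{\cc S}$ with $C$ coherent, then $U$ is dense by Lemma~\ref{zorn}, so $C/U$ is a quotient of an object of $\cc S$. By Lemma~\ref{ft}, $\cc T_{\cc S}$ is of finite type.
\end{proof}

Part~(3) says that $\Sp\cc B$ is the \emph{injective spectrum} of $\cc B$ as defined in~\cite[\S9]{G}.

\section{Generalised modules and pure-injective modules}\label{gen}

Let $\cc A$ be any enriched ringoid. Its categories of \emph{generalised modules} are
$$\ac=[\modd\cc A,\cc V]\qquad\text{and}\qquad\cc C_{\cc A}=[\cc A\modd,\cc V].$$
They are interchanged by passing to $\cc A^{\op}$, so we discuss only $\ac$. It is the category of left modules over the enriched ringoid $\modd\cc A$, and Section~\ref{modules} applies to it.

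Put $h_M=[M,-]$ for $M\in\modd\cc A$. We have
\begin{equation}\label{rep}
g\otimes h_M\cong h_{g^\vee\otimes M},\qquad h_M\oplus h_{M'}\cong h_{M\oplus M'}.
\end{equation}
By Lemma~\ref{mod}(1), the $h_M$ are finitely presented and every finitely generated object of $\ac$ is a quotient of one of them. By the Yoneda lemma, a finitely generated subobject $U\subseteq h_K$ is therefore the image of $h_f:h_L\to h_K$ for some $f:K\to L$ in $\modd\cc A$. The sequence
\begin{equation}\label{pres}
0\to h_{\Coker f}\to h_L\to U\to0
\end{equation}
is exact, so $U$ is finitely presented. This classical argument (cf.~\cite[Theorem~5.2]{G}) proves:

\begin{prop}\label{loccoh}
The $h_M$ are coherent generators of $\ac$. In particular, the enriched ringoid $\modd\cc A$ is left coherent.
\end{prop}

Regard $\cc A$ as a full $\cc V$-subcategory of $\modd\cc A$ through $a\mapsto\cc A(-,a)$. The restriction functor $r:\ac\to\cc A\Mod$ preserves limits, colimits and tensors, so $\cc S_{\cc A}=\Ker r$ is an enriched localizing subcategory.

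Restriction along a fully faithful $\cc V$-functor between small $\cc V$-categories has $\cc V$-fully faithful left and right $\cc V$-adjoints, given by the Kan extensions~\cite[Proposition~4.23, Theorem~4.50]{K}. We denote these by $T\dashv r\dashv R$, so that $rT\cong\mathrm{id}\cong rR$. Explicitly,
$$(TN)(M)=\int^{a\in\cc A}M(a)\otimes N(a)=M\otimes_{\cc A}N.$$
In particular, $TN$ is a right exact functor on $\modd\cc A$. Since $r$ preserves direct limits, its left adjoint $T$ takes $\cc A\modd$ into $\coh\ac$.

\begin{thm}[cf.~\cite{GJ}, {\cite[Theorem~5.4]{G}}]\label{recoll}
The inclusion $i$ and the restriction $r$ form a recollement
$$\cc S_{\cc A}\xrightarrow{\ i\ }\ac\xrightarrow{\ r\ }\cc A\Mod,\qquad i_L\dashv i\dashv i_R,\quad T\dashv r\dashv R,$$
in which $i_R$ is the torsion functor of $\cc S_{\cc A}$. The functor $N\mapsto(TN)_{\cc S_{\cc A}}$ is an equivalence $\cc A\Mod\to\ac/\cc S_{\cc A}$.
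\end{thm}

\begin{proof}
As $T$ and $R$ are fully faithful and $\cc S_{\cc A}=\Ker r$, a recollement requires only the two adjoints of $i$. The exact functor $r$ inverts the counit $TrY\to Y$ and the unit $Y\to RrY$, so their kernels and cokernels lie in $\cc S_{\cc A}$. For $Z\in\cc S_{\cc A}$, adjunction gives $\Hom(TN,Z)=0=\Hom(Z,RN)$. Hence the adjoints are $i_LY=\Coker(TrY\to Y)$ and $i_RY=\Ker(Y\to RrY)=t_{\cc S_{\cc A}}Y$.

Each $RN$ is closed, because $\Hom(-,RN)\cong\Hom(r-,N)$. Therefore $Y_{\cc S_{\cc A}}\cong RrY$ for all $Y$. It follows that $R$ is an equivalence onto $\ac/\cc S_{\cc A}$ and that $(TN)_{\cc S_{\cc A}}\cong RN$.
\end{proof}

The following lemma replaces the derived categories in~\cite[Theorem~6.2]{G}.

\begin{lem}\label{exact}
If $Y\in\ac$ is right exact, then $[-,Y]$ is exact on $\coh\ac$.
\end{lem}

\begin{proof}
We must show that $[-,Y]$ takes monomorphisms of coherent objects to epimorphisms. First consider an inclusion $U=\im h_f\subseteq h_K$, where $f:K\to L$. By~\eqref{pres} and the right exactness of $Y$,
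$$[U,Y]=\Ker\bigl(Y(L)\to Y(\Coker f)\bigr)=\im Y(f).$$
Thus $[h_K,Y]=Y(K)\to[U,Y]$ is epic.

A general monomorphism in $\coh\ac$ has the form $U/U'\to h_K/U'$ with $U'\subseteq U\subseteq h_K$ coherent. It is the pushout of $U\to h_K$ along $U\to U/U'$. Its image under $[-,Y]$ is therefore a pullback of the epimorphism $[h_K,Y]\to[U,Y]$, and so is epic.
\end{proof}

A map $u$ of left $\cc A$-modules is a \emph{pure monomorphism} if $Tu$ is monic. A module $Q$ is \emph{pure-injective} if all pure monomorphisms with source $Q$ split. The next result is~\cite[Corollary~6.4]{G}. For $\cc A=\{e\}$ it is due to Holm and Odaba\c{s}\i~\cite{HO}, and the proof follows the one for rings~\cite[Proposition~4.1]{H}.

\begin{prop}\label{pinj}
The functor $T$ restricts to an equivalence between the pure-injective left $\cc A$-modules and the injective objects of $\ac$.
\end{prop}

\begin{proof}
Let $E\in\ac$ be injective. Applying the exact functor $[-,E]$ to the sequences $0\to h_{\Coker f}\to h_L\to h_K$ shows that $E$ is right exact. The counit $TrE\to E$ is invertible at each $\cc A(-,a)$. By~\eqref{basic} and~\eqref{rep} we have $Y(g\otimes M)\cong g\otimes Y(M)$, naturally in $Y\in\ac$. So the counit is invertible at the generators $g\otimes\cc A(-,a)$ and at their finite sums. By right exactness it is invertible everywhere, that is, $E\cong TrE$.

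If $TQ$ is injective, then $Q$ is pure-injective because $T$ is fully faithful. Conversely, let $Q$ be pure-injective and embed $TQ$ in an injective object. By the first paragraph the embedding has the form $Tu$. Then $u$ is a pure monomorphism, so it splits, and $TQ$ is injective.
\end{proof}

\section{The Ziegler spectrum of an enriched ringoid}\label{zg}

Let $\azg$ be the set of isomorphism classes of indecomposable pure-injective left $\cc A$-modules. Since $T$ preserves endomorphism rings, Proposition~\ref{pinj} identifies $\azg$ with $\Sp(\modd\cc A)$. Under this identification,
$$O(C)=\{Q\in\azg\mid[C,-\otimes_{\cc A}Q]\ne0\},\qquad C\in\coh\ac.$$
By Proposition~\ref{loccoh} we may take $\cc B=\modd\cc A$ in Theorem~\ref{top}. The resulting space is the \emph{Ziegler spectrum} of $\cc A$, and we have proved the enriched Ziegler theorem.

\begin{thm}[Garkusha~{\cite[Theorem~7.7]{G}}]\label{ziegler}
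For every enriched ringoid $\cc A$, the map $\cc S\mapsto O(\cc S)$ is an order isomorphism from the enriched Serre subcategories of $\coh\ac$ onto the open sets of a topology on $\azg$. The sets $O(C)$ with $C\in\coh\ac$ form a basis and are exactly the quasi-compact open sets. The set $O(C)$ is empty only for $C=0$.
\end{thm}

If $\cc A$ is left coherent, then Theorem~\ref{top} also applies to $\cc B=\cc A$, and we can compare the two spaces.

\begin{thm}[Garkusha~{\cite[Theorem~9.3]{G}}]\label{embed}
If $\cc A$ is left coherent, then $\cc S_{\cc A}$ is of finite type and $T$ induces a closed embedding $\Sp\cc A\hookrightarrow\azg$.
\end{thm}

\begin{proof}
We first show that, up to isomorphism,
\begin{equation}\label{onto}
r(\coh\ac)=\cc A\modd.
\end{equation}
For $P=g\otimes\cc A(-,a)$ the module $rh_P\cong g^\vee\otimes\cc A(a,-)$ is coherent. A presentation $P_1\to P_0\to M\to0$ by finite sums of such $P$ shows that $rh_M=\Ker(rh_{P_0}\to rh_{P_1})$ is coherent. Taking cokernels, we see that $r$ preserves coherent objects. The other inclusion follows from $N\cong rTN$.

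Let $C/U\in\cc S_{\cc A}$ with $C$ coherent, and write $U$ as a directed sum of coherent subobjects $U_i$. The module $rC=\sum rU_i$ is finitely generated, so $rC=rU_i$ for some $i$. Thus $C/U_i\in\cc S_{\cc A}$, and $\cc S_{\cc A}$ is of finite type by Lemma~\ref{ft}.

Let $E$ be an injective $\cc A$-module. Then $RE$ is injective, as $r$ is exact. By Proposition~\ref{pinj} we have $RE\cong TQ$ with $Q$ pure-injective, and applying $r$ gives $Q\cong E$. So $E$ is pure-injective and $TE\cong RE$ is $\cc S_{\cc A}$-torsionfree.

Conversely, let $Q$ be pure-injective with $TQ$ torsionfree, and embed $Q$ in an injective module $E$. The unit $TQ\to RQ$ is monic, and hence so is the composite $TQ\to RQ\to RE$. The composite splits because $TQ$ is injective. Applying $r$, we find that $Q$ is a summand of $E$. Therefore
$$\Sp\cc A=\{Q\in\azg\mid t_{\cc S_{\cc A}}(TQ)=0\},$$
and this set is closed by Theorem~\ref{top}(3).

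Finally, for $C\in\coh\ac$ and $E\in\Sp\cc A$ we have $[C,TE]\cong[C,RE]\cong[rC,E]$. Hence
$$O(C)\cap\Sp\cc A=O(rC).$$
By~\eqref{onto}, the subspace topology and the topology of $\Sp\cc A$ have the same basis.
\end{proof}

\section{Auslander--Gruson--Jensen duality}\label{dual}

For rings this duality is due to Auslander~\cite{Au} and to Gruson and Jensen~\cite{GrJ}, and its action on open sets is due to Herzog~\cite[Theorem~5.5]{H}. For other treatments over $\Ab$, by adjoint functors and by free abelian categories, see~\cite{DR} and~\cite{Eb}. The enriched statement is in~\cite[Theorems~8.1 and~8.3]{G}, where Sorokin's thesis is also credited. With Lemma~\ref{exact} available, the usual double dual argument applies.

Let $T':\Mod\cc A\to\cc C_{\cc A}$, $M\mapsto M\otimes_{\cc A}-$, be the functor $T$ for $\cc A^{\op}$. Define $\cc V$-functors $D:(\ac)^{\op}\to\cc C_{\cc A}$ and $D':(\cc C_{\cc A})^{\op}\to\ac$ by
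$$(DC)(N)=[C,TN],\qquad(D'C')(M)=[C',T'M].$$

\begin{thm}\label{agj}
The functor $D$ restricts to a $\cc V$-equivalence $(\coh\ac)^{\op}\to\coh\cc C_{\cc A}$. The rule $O(\cc S)\mapsto O(D\cc S)$ is an isomorphism between the lattices of open sets of the Ziegler spectra of $\cc A$ and $\cc A^{\op}$.
\end{thm}

\begin{proof}
By the Yoneda lemma $Dh_K\cong T'K$, which is coherent. By Lemma~\ref{exact}, $D$ is exact on $\coh\ac$. Each coherent object is a cokernel of some $h_f$, so $D$ preserves coherent objects. The same holds for $D'$.

The evaluation maps $C(M)\otimes[C,TN]\to M\otimes_{\cc A}N$ are $\cc V$-natural in all variables. They transpose to a $\cc V$-natural transformation $\eta_C:C\to D'DC$. For $C=h_K$, evaluation is the action $[K,M]\otimes(K\otimes_{\cc A}N)\to M\otimes_{\cc A}N$. So the component of $\eta_{h_K}$ at $M$ is the map $[K,M]\to[T'K,T'M]$ induced by $T'$, which is invertible because $T'$ is $\cc V$-fully faithful. By exactness, $\eta_C$ is invertible for all coherent $C$. By symmetry, $D$ and $D'$ are inverse $\cc V$-equivalences.

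By~\eqref{basic} we have $g\otimes DC\cong D(g^\vee\otimes C)$, and likewise for $D'$. A Serre subcategory stable under all the functors $g\otimes-$ is enriched, since each finitely presented object of $\cc V$ is a quotient of a finite sum of dualizable objects. Thus $\cc S\mapsto D\cc S$ is an order isomorphism on enriched Serre subcategories. Now apply Theorem~\ref{ziegler}.
\end{proof}

\section{The Ziegler spectrum of a scheme}\label{scheme}

For a quasi-compact quasi-separated scheme $X$, the category $\Qcoh(X)$ is a closed symmetric monoidal Grothendieck category. Its finitely presented objects are the sheaves that are locally of finite presentation (see, e.g.,~\cite[Proposition~7]{G2}). In particular, $\cc O_X$ is finitely presented. Locally free sheaves of finite rank are dualizable.

\begin{defs}[\cite{G}]
Such a scheme $X$ is \emph{nice} if the locally free sheaves of finite rank generate $\Qcoh(X)$. It is \emph{coherent} if it has an open cover by spectra of coherent rings.

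For $X$ nice, take $\cc V=\Qcoh(X)$ and $\cc A=\{\cc O_X\}$. Then $\cc A\Mod=\Mod\cc A=\Qcoh(X)$, and both $\ac$ and $\cc C_{\cc A}$ equal the category of \emph{generalised quasi-coherent sheaves}
$$\cc C_X=[\fp(\Qcoh(X)),\Qcoh(X)].$$
Put $\Zg_X=\azg$ and $\cc S_X=\cc S_{\cc A}=\{Y\in\cc C_X\mid Y(\cc O_X)=0\}$. The space $\Sp(X)$ consists of the indecomposable injective objects of $\Qcoh(X)$ with the \emph{tensor fl-topology}. Its open sets are the sets $\{E\mid t_{\cc T}E\ne0\}$, where $\cc T$ is an enriched localizing subcategory of finite type.
\end{defs}

Recall that Day's closed monoidal structure~\cite{Day} on $\cc C_X$ has internal Hom given by $\underline{\Hom}_{\cc C_X}(C,Y)(N)=[C,Y(N\otimes_X-)]$.

\begin{thm}[Garkusha~{\cite[Theorem~10.7]{G}}]\label{main}
Let $X$ be a nice scheme.
\begin{enumerate}
\item The inclusion $i$ and the evaluation $r$ at $\cc O_X$ form a recollement
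$$\cc S_X\xrightarrow{\ i\ }\cc C_X\xrightarrow{\ r\ }\Qcoh(X).$$
The left adjoint of $r$ is $M\mapsto-\otimes_XM$, its right adjoint is the enriched right Kan extension, and the right adjoint of $i$ is the torsion functor. The functor $M\mapsto(-\otimes_XM)_{\cc S_X}$ is an equivalence $\Qcoh(X)\to\cc C_X/\cc S_X$.
\item The space $\Zg_X$ is quasi-compact. The duality $D:(\coh\cc C_X)^{\op}\to\coh\cc C_X$ is isomorphic to $\underline{\Hom}_{\cc C_X}(?,-\otimes_X\cc O_X)$, and $O(\cc S)\mapsto O(D\cc S)$ is an automorphism of the lattice of open subsets of $\Zg_X$.
\item If $X$ is also coherent, then $\cc S_X$ is of finite type and $\Sp(X)$ embeds in $\Zg_X$ as a closed subspace.
\end{enumerate}
\end{thm}

\begin{proof}
(1). This is Theorem~\ref{recoll} for $\cc A=\{\cc O_X\}$.

(2). Since $[h_{\cc O_X},TQ]\cong Q$, we have $\Zg_X=O(h_{\cc O_X})$, which is quasi-compact by Theorem~\ref{ziegler}. Day's formula gives $\cc V$-natural isomorphisms
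$$\underline{\Hom}_{\cc C_X}(C,-\otimes_X\cc O_X)(N)\cong[C,-\otimes_XN]=(DC)(N).$$
The rest is Theorem~\ref{agj}.

(3). The kernel of a map of finitely presented sheaves is finitely presented, as one checks on spectra of coherent rings. Hence the image of such a map is finitely presented too. Every finitely generated subobject of a finitely presented sheaf is such an image. So $\Qcoh(X)$ is locally coherent, and Theorem~\ref{embed} applies.
\end{proof}

For a noetherian scheme $X$, let $X^*$ be its underlying set with the dual Zariski topology, in which the Zariski closed sets form a basis of open sets.

\begin{cor}[Garkusha~{\cite[Corollary~10.9]{G}}]
If $X$ is nice and noetherian, then $X^*$ embeds in $\Zg_X$ as a closed subspace.
\end{cor}

\begin{proof}
For $x\in X$, let $I_x$ be the injective envelope of the residue field over $\cc O_{X,x}$, and let $J_x$ be its direct image along $\Spec\cc O_{X,x}\to X$. By Gabriel~\cite[Chapter~VI]{Gab}, $x\mapsto J_x$ is a bijection from $X$ onto the set $\Sp(X)$. We have $\Hom(F,J_x)\cong\Hom_{\cc O_{X,x}}(F_x,I_x)$, and $I_x$ is a cogenerator. By Lemma~\ref{mod}(2), $[F,J_x]\ne0$ if and only if $F_x\ne0$. The basic open sets $O(F)$ of $\Sp(X)$ therefore correspond to the supports of coherent sheaves, which are exactly the Zariski closed sets. Hence $X^*\cong\Sp(X)$, and Theorem~\ref{main}(3) applies.
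\end{proof}

\end{document}
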